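\documentclass[12pt]{amsart}
\usepackage{amssymb}
\calclayout
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\NN{\mathcal N}
\def\I{\mathcal I}
\def\F{\mathcal F}
\def\lieh{\mathfrak h}
\def\lieg{\mathfrak g}
\def\lieu{\mathfrak u}
\def\eps{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\title{Linear maps preserving the ideal of the null cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

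\begin{document}
\begin{abstract}
Let $G\subset\GL(V)$ be a connected complex semisimple group with $V^G=(0)$, and let $H_0\subset\GL(V)$ be the stabilizer of the ideal generated by the invariants of positive degree. Schwarz found the identity component of a Levi subgroup of $H_0$ and conjectured that $H_0$ is reductive when $V$ is generic. For $G$ simple we list all $V$ for which $H_0$ is not reductive. The conjecture then fails for exactly three series of $\SL_n$-modules, and we compute $H_0$ for every generic $V$. For $G$ semisimple we show that $H_0$ is always reductive if $G$ has no normal subgroup $\SL_n$, $\Sp_{2n}$ or $\Spin_{10}$.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\C$. Let $G\subset\GL(V)$ be connected and semisimple, where $\dim V<\infty$ and $V^G=(0)$. Put $R=\C[V]$ and $\I=R^G_+R$. The zero set of $\I$ is the null cone $\NN$. Let $H_0$ be the stabilizer of $\I$ in $\GL(V)$, and let $G_0$ be the subgroup fixing every invariant. The normalizer $N$ of $G$ in $\GL(V)$ lies in $H_0$. One calls $V$ \emph{generic} if the set $V_{\rm pr}$ of vectors with closed orbit and trivial isotropy group has complement of codimension at least two.

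Let $G_1\supset G$ and $H\supset G_1$ be Levi subgroups of $G_0$ and $H_0$. Schwarz \cite[Theorem 3.6]{Fib} proved that $H^0=\GL(V)^{G_1}G_1^0$. This leaves the unipotent radical of $H_0$. He showed that it is trivial in several cases, among them $V$ irreducible and $V$ orthogonal, and he conjectured that it is trivial whenever $V$ is generic \cite[Conjecture 4.7]{Fib}. The stabilizers of an orbit and of a single invariant have since been studied in \cite{Orb} and \cite{BGL,GG}, but we know of no later work on the conjecture.

We show that for $G$ simple, $H_0$ fails to be reductive if and only if $V$ occurs in Table~1, up to an automorphism of $G$ (Theorem \ref{thm:main}). In the table and below,
\[
E=\C^n,\qquad A=\wedge^2E,\qquad S=S^2E,\qquad C=\wedge^3\C^6,
\]
and $\Delta$ is a spin or half-spin module. Thus the conjecture is false, and its counterexamples for simple groups are the generic members of entries (1)--(3). For these we compute $H_0$, and for all other generic modules of simple groups we obtain $H_0=N$ (Corollary \ref{cor:generic}). For $G$ semisimple we prove that $H_0$ is reductive, whether or not $V$ is generic, provided that $G$ has no normal subgroup $\SL_n$, $\Sp_{2n}$ or $\Spin_{10}$ (Corollary \ref{cor:ss}). We do not classify the exceptions for nonsimple $G$; Example \ref{ex:castling} shows that there are many.

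\begin{table}[ht]
\caption{}\small
\begin{tabular}{|r|l|l|l|l|}\hline
&$G$&$V$&$Y\to W$&generic\\ \hline
1&$\SL_n$, $n\ge3$&$pE\oplus E^*$, $p\ge2$&$E^*\to E$&$p>n$\\
2&$\SL_n$, $n\ge4$&$pE\oplus A$, $p\ge1$ ($p\ge2$ if $n$ is odd)&$A\to E$&$p>n$\\
3&$\SL_n$, $n\ge5$ odd&$E\oplus A\oplus pE^*$, $p\ge1$&$E\to A$&$p\ge n$\\ \hline
4&$\SL_n$, $n\ge2$&$pE\oplus S$, $1\le p<n$&$S\to E$&no\\
5&$\SL_n$, $n\ge3$&$E\oplus\lieg$&$\lieg\to E$&no\\
6&$\SL_n$, $n\ge5$ odd&$E\oplus2A$&$E\to A$&no\\
7&$\SL_n$, $n\ge5$ odd&$A\oplus2E^*$&$E^*\to A$&no\\
8&$\SL_n$, $n\ge4$&$E\oplus A\oplus A^*$&$A\to E$&no\\
9&$\SL_n$, $n\ge6$ even&$E\oplus A^*$, $E\oplus2A^*$, $E\oplus2A$&$A^*,A\to E$&no\\
10&$\SL_6$&$E\oplus C$, $2E\oplus C$&$C\to E$&no\\
11&$\Sp_{2n}$, $n\ge2$&$\C^{2n}\oplus\wedge^2_0\C^{2n}$&$\wedge^2_0\to\C^{2n}$&no\\
12&$\Spin_n$&$\Delta\oplus qE$, $(n,q)=(5,2),(6,3),(10,1)$&$E\to\Delta$&no\\ \hline
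\end{tabular}
\end{table}

Entry (2) with $(n,p)=(4,1)$, entry (4) with $p=1$, and the $\GL_n$ analogue of entry (1) appear in \cite[\S4]{Fib}. Our main tool is Lemma \ref{lem:key}, which we combine with a criterion of Dadok and Kac \cite{DK}.

\section{Shears}
Fix a decomposition of $V$ into irreducible submodules, called the \emph{summands}. When convenient we replace $G$ by its simply connected cover. Fix a maximal torus $T$ and positive roots. Let $P$ be the weight lattice, $\omega_i$ the fundamental weights, $e_\alpha$ and $f_\alpha$ root vectors for $\alpha$ and $-\alpha$, and $\mu_M$ the highest weight of an irreducible module $M$. An element $x\in\End(V)$ acts on $R$ by $(D_xf)(v)=df(v)(xv)$. Let $\lieu\subset\lieh_0$ be the Lie algebra of the unipotent radical of $H_0$.

Let $Y$ and $W$ be nonisomorphic summands and let $Z$ be the sum of the others. A \emph{shear of type} $(Y,W,Z)$ is an irreducible $G$-submodule $X$ of $\lieh_0\cap\Hom(Y,W)$. Then $X$ is nontrivial, and for $x\in X$ the map
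\[
\exp x\colon (y,w,z)\mapsto(y,w+xy,z)
\]
preserves $\I$ and $\NN$. Since invariants restrict onto the invariants of a submodule, $X$ remains a shear if we delete summands from $Z$.

\begin{lemma}\label{lem:u}
The space $\lieu$ is a sum of shears. If $H_0$ is reductive and there is a shear of type $(Y,W,Z)$, then there is one of type $(W,Y,Z)$.
\end{lemma}
\begin{proof}
The elements of $\lieu$ preserving all isotypic components form a Lie algebra of nilpotent maps. It is normalized by $G\cdot\GL(V)^G\subset H_0$, which acts irreducibly on each isotypic component, so it is zero by Engel's theorem. Now decompose $\lieu$ under the torus which scales the summands. If $H_0$ is reductive, then the trace form is nondegenerate on $\lieh_0$, so it pairs opposite weight spaces of this torus.
\end{proof}

\begin{lemma}\label{lem:key}
Let $X$ be a shear and let $K\subset T$ be a subgroup. Let $x\in X$, and let $y\in Y$ transform by a nontrivial character of $K$. Suppose that $w:=xy\in V^K$. If $v\in\NN\cap V^K$ and $xv=0$, then $v+w\in\NN$.
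\end{lemma}
\begin{proof}
The line $\ell=v+\C w$ lies in $V^K\cap\ker x$. Let $J$ be the image of $\I$ in $\C[\ell]$. For $f\in R^G$ the derivative $\partial_yf$ vanishes on $V^K$. Hence $\partial_yF|_\ell\in J$ for all $F\in\I$. We apply this to $D_xF\in\I$. Since
\[
\partial_yD_xF=\partial_wF+D_x\partial_yF
\]
and the last term vanishes on $\ell$, the ideal $J$ is stable under differentiation. It is proper because $v\in\NN$. Thus $J=0$.
\end{proof}

A \emph{balanced family} $\F$ is a nonempty finite collection of weights, each attached to a summand in which it occurs, such that
\begin{itemize}
\item members from the same summand are distinct and do not differ by a root;
\item some linear combination of the members with positive coefficients is zero.
\end{itemize}
A sum of nonzero weight vectors, one for each member, does not lie in $\NN$ \cite[\S1]{DK}. Indeed, a shortest vector in its $T$-orbit is a zero of the moment map of $G$, and the Kempf--Ness theorem applies. We call $\F$ \emph{degenerate} if it does not span $P\otimes\Q$.

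Given a nonzero $G$-map $X\otimes Y\to W$ and a weight $\nu$ of $W$, put
\[
\Gamma(\nu)=\{\chi\in P\mid X_{\nu-\chi}Y_\chi\ne0\}.
\]
The Weyl group permutes these sets as it permutes the weights $\nu$.

\begin{lemma}\label{lem:fam}
Let $X$ be a shear, let $\F$ be a balanced family with a member $\nu$ from $W$, and let $\chi\in\Gamma(\nu)$. Suppose that
\begin{equation}\tag{$*$}
\kappa+\nu-\chi\text{ is not a weight of $W$ for any member $\kappa\ne\chi$ of $\F$ from $Y$.}
\end{equation}
\begin{enumerate}
\item We have $\chi\in\Z\F$.
\item If the members other than $\nu$ are linearly independent, then $\chi$ is not a member from $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $x\in X_{\nu-\chi}$ and $y\in Y_\chi$ with $w=xy\ne0$. Suppose that $\chi\notin\Z\F$. We may replace $\F$ by a minimal balanced subfamily containing $\nu$. Let $v$ be a sum of weight vectors for the other members. Then $v\in\NN$ by minimality, $v+w\notin\NN$, and $xv=0$ by $(*)$. This contradicts Lemma \ref{lem:key}, with $K$ the common kernel of the members. If (2) fails, form $v$ using $y$ for the member $\chi$. Then $\exp x$ sends $v\in\NN$ to $v+w\notin\NN$.
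\end{proof}

Note that $(*)$ is vacuous if $\F$ has no member from $Y$. We now show that $\Gamma(\nu)$ cannot be too small.

\begin{lemma}\label{lem:gamma}
Let $X\otimes Y\to W$ be a nonzero $G$-map, where the three modules are irreducible and $X$, $Y$ are nontrivial.
\begin{enumerate}
\item $\Gamma(\mu_W)$ contains a chain from $\mu_W-\mu_X$ to $\mu_Y$ whose steps are simple roots.
\item If $G$ is simple and $W_0\ne0$, then $\Gamma(0)\not\subset\{0\}$.
\item If $G$ is simple and simply laced of rank at least two, and $\nu$ is a minuscule weight occurring in $W$, then $\Gamma(\nu)\not\subset\Z\nu+2P$. In particular, $\Gamma(\nu)\not\subset\Q\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $xy\ne0$ have weight $\mu_W$, where $y\in Y_\chi$ and $\chi\ne\mu_Y$. Write $y=\sum f_\alpha y_\alpha$ with $\alpha$ simple and $y_\alpha\in Y_{\chi+\alpha}$. Then $xy_\alpha=0$, so $xy=-\sum(f_\alpha x)y_\alpha$, and some $\chi+\alpha$ lies in $\Gamma(\mu_W)$. Thus we can climb from any element to $\mu_Y$. Exchanging $X$ and $Y$ shows that $\mu_W-\mu_X\in\Gamma(\mu_W)$.

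(2) Let $\theta$ be the highest short root. The spaces $f_\alpha X_\alpha$, for $\alpha$ short and positive, span $X_0$: a vector of $X_0$ orthogonal to them is fixed by the short root subgroups, hence by $G$. Each such $X_\alpha$ is obtained from $X_\theta$ by lowering operators, as one sees using simple reflections. Hence $X_0=U(\mathfrak n^-)_{-\theta}X_\theta$, and similarly $Y_0=U(\mathfrak n^+)_\theta Y_{-\theta}$.

Suppose that $X_{-\chi}Y_\chi=0$ for all $\chi\ne0$. Take $x\in X_\theta$, $y\in Y_{-\theta}$, $a\in U(\mathfrak n^-)_{-\theta}$ and $b\in U(\mathfrak n^+)_\theta$. In the Leibniz expansion of $0=ab(xy)$, the only term whose factors have weight zero is $(ax)(by)$. So $X_0Y_0=0$ as well, contradicting $W_0\ne0$.

(3) Suppose not. Embed $W$ in $X\otimes Y$ by the hermitian adjoint of the product, so that $\Gamma(\nu)$ is the set of $Y$-weights occurring in $W_\nu$. Write $w\in W_\nu$ as $w_0+w_1$, where the $Y$-weights of $w_0$ and the $X$-weights of $w_1$ lie in $2P$. Let $\alpha$ be a root with $\langle\nu,\alpha^\vee\rangle=1$. The classes of $0$, $\nu$, $\nu-\alpha$ and $\alpha$ modulo $2P$ are distinct, and $\nu-\alpha$ is conjugate to $\nu$. So neither $f_\alpha w$ nor $e_\alpha f_\alpha w$ has $Y$-weights in the class of $\alpha$. This says that
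\[
(1\otimes f_\alpha)w_0=0,\qquad (f_\alpha\otimes e_\alpha)w_0=0.
\]
By the first equation the $Y$-weights of $w_0$ are nonpositive on $\alpha^\vee$. Its $X$-weights are therefore positive on $\alpha^\vee$, so $f_\alpha$ is injective on their weight spaces, and $(1\otimes e_\alpha)w_0=0$. These $e_\alpha$ and $f_\alpha$ generate $\lieg$, so $w_0\in X\otimes Y^G=0$. By symmetry $w_1=0$, a contradiction.
\end{proof}

\section{Some examples}

\begin{proposition}\label{prop:ex}
Each module in Table 1 has a shear $Y\to W$ as indicated. It is generic exactly in the cases indicated.
\end{proposition}
\begin{proof}
We test generators of $R^G$. Those in (1) are classical. Those in (2)--(4) follow from Cauchy's formula, since $\C[A]$, $\C[E\oplus A]$ and $\C[S]$ are multiplicity free $\GL(E)$-modules, indexed respectively by the diagrams with even columns, all diagrams, and the diagrams with even rows \cite{Howe}. The other entries are coregular; see \cite{Sch78}. If $W=E$ occurs several times, we use the first copy. For $n$ odd put $m=(n-1)/2$.

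(1) The generators are the $y(w_i)$ and the determinants of the $w_i$. For $x\in A$ let $xy$ be the contraction $\iota_yx$. Then $y(xy)=0$. Contracting $x\wedge w_2\wedge\dots\wedge w_n=0$ with $y$ shows that $\det(xy,w_2,\dots,w_n)$ lies in the ideal of the $y(w_i)$.

(2) The generators are the $y^j\wedge w_{i_1}\wedge\dots\wedge w_{i_r}$ with $2j+r=n$. For $x\in E^*$ let $xy=\iota_xy$. Contracting $y^{j+1}\wedge w_{i_2}\wedge\dots\wedge w_{i_r}=0$ with $x$ shows that $y^j\wedge xy\wedge w_{i_2}\wedge\dots\wedge w_{i_r}\in\I$.

(3) The generators are $w^m\wedge y$, the $z_i(y)$, the $w(z_i,z_j)$ and the determinants of the $z_i$. For $x\in E$ let $xy=x\wedge y$. Then $D_x$ sends $w(z_i,z_j)$ into the ideal of the $z_k(y)$ and kills the other generators.

(4) The generators are the bordered determinants $\det\left(\begin{smallmatrix}y&w_I\\ w_J^t&0\end{smallmatrix}\right)$ with $|I|=|J|\ge0$. For $x\in E^*$ let $xy=y(x)$. If a bordering column is replaced by $y(x)$, column operations express the result in terms of smaller bordered determinants. The same holds for rows.

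(5) The generators are the $\tr y^k$ and $f=\det(w,yw,\dots,y^{n-1}w)$. For $x\in E$ let $xy=y(x)$. If $y$ is nilpotent, then $f$ depends only on $w$ modulo $yE$. By Kostant's theorem the $\tr y^k$ generate a prime ideal, so it contains $D_xf$.

(6), (7), and (8) for $n$ odd. The generators are, respectively: the $w^i\wedge z^{m-i}\wedge y$; the function $w(y,z)$; and $y^m\wedge w$ together with the $\tr(yz)^k$. They are killed by $xy=x\wedge y$ ($x\in E$), by $xy=\iota_yx$ ($x\in\wedge^3E$), and by $xy=\iota_xy$ ($x\in E^*$), respectively.

(8) for $n$ even, and (9)--(11). The summands not isomorphic to $W$ have generic isotropy group $\Sp_n$, $\SL_3\times\SL_3$ or a product of copies of $\SL_2$. It has a dense orbit in the copies of $W$. So no invariant involves $W$, and $\Hom(Y,W)\subset\lieh_0$.

(12) The generators are the inner products of $y_1,\dots,y_q$ and $\langle(y_1\wedge\dots\wedge y_q)w,w\rangle$. Let $xy_1$ be the Clifford product of $y_1$ and $x\in\Delta^*$. In the Clifford algebra, $(y_1\wedge\dots\wedge y_q)y_1$ vanishes modulo the inner products.

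We turn to genericity. In (1) and (2), a point lies in $V_{\rm pr}$ if the $w_i$ span $E$. Otherwise there is a basis such that the $w_i$ lie in $E'=\langle e_1,\dots,e_{n-1}\rangle$, and $y(e_1)=0$ in (1), or $y\in\wedge^2E'+\C e_1\wedge e_n$ in (2). The point then has a limit under $\operatorname{diag}(t,1,\dots,1,t^{-1})$ as $t\to0$, so it is not in $V_{\rm pr}$. Hence $V$ is generic if and only if $p>n$.

In (3), over the set $w^m\wedge y\ne0$ we are reduced to $\Sp_{n-1}$ acting on $p$ vectors in $\C^{n-1}$, and $V_{\rm pr}$ is the set where they span. So we need $p\ge n$. For such $p$ the irreducible hypersurface $w^m\wedge y=0$ also meets $V_{\rm pr}$, since the $z_i$ can span $E^*$.

In (4), over $\det y\ne0$ we have $\SO_n$ acting on fewer than $n$ vectors, and $V_{\rm pr}$ misses the zeros of their Gram determinant. In (6) the general fiber of the quotient map has dimension $n^2-m-1<\dim G$. In the remaining entries at most one generator involves $W$. Where it vanishes, the closed orbits lie in $Y\oplus Z$, and there all isotropy groups are infinite.
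\end{proof}

\begin{remark}
This already disproves the conjecture. In entry (1), a nonzero map $b$ from the first copy of $E$ to $E^*$ sends $y(w_2)$ to $(bw_1)(w_2)\notin\I$. So $H_0$ is not reductive, by Lemma \ref{lem:u}. The smallest generic case is $(4\C^3\oplus\C^{3*},\SL_3)$.
\end{remark}

\begin{example}\label{ex:castling}
Let $L$ be connected semisimple, let $F$ be a nontrivial irreducible $L$-module of dimension $n$, and let $Z$ be any generic $L$-module with $Z^L=(0)$. Then $V=\Hom(F,E)\oplus E\oplus Z$ is a generic module of $\SL_n\times L$. It is a castling transform \cite{SK} of $\C\oplus F\oplus Z$; compare \cite[Example 4.2]{Fib}. The $\SL_n$-invariants are generated by $\det y$ and the coordinates of $\operatorname{adj}(y)w$ and $z$. The maps $w\mapsto w+y(x)$, $x\in F$, change these by multiples of $\det y\in\I$, so they give a shear. A shear in the other direction would send $\det y$ to a nonzero element of $\I$ of bidegree $(n-1,1)$ in $(y,w)$, and there is none. So $H_0$ is not reductive. For $L=\SL_2$ and $n=2$ the module $V$ is self-dual.
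\end{example}

\section{The semisimple case}
We call an irreducible module of a simple group \emph{prehomogeneous} if it or its dual is one of
\[
(\C^n,\SL_n),\quad(\wedge^2\C^n,\SL_n)\text{ with $n$ odd},\quad(\C^{2n},\Sp_{2n}),\quad(\Delta,\Spin_{10}).
\]
These are the ones with a dense orbit \cite{SK}, but we shall only use the list. For weights of classical groups we write $\eps_I=\sum_{i\in I}\eps_i$, $[ij\bar k]=\eps_i+\eps_j-\eps_k$, and so on.

\begin{lemma}\label{lem:sets}
Suppose that $3\le k\le n-3$, or that $k$ and $n$ are even and $0<k<n$. Then $\wedge^k\C^n$ has a degenerate balanced family.
\end{lemma}
\begin{proof}
We need $k$-sets, any two sharing at most $k-2$ elements, with masses such that all indices receive the same total mass. Sets of mass zero are discarded. If $k$ and $n$ are even, split the indices into pairs and take all unions of $k/2$ pairs. Otherwise we use induction on $n$. By taking complements we may assume that $n\ge2k$. If $n=2k$, take two disjoint sets. If $n\ge2k+3$, adjoin a disjoint $k$-set to a family for $(k,n-k)$.

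In the remaining cases call the indices $1,\dots,k,1',\dots,k',\infty$ and, if $n=2k+2$, also $\infty'$. A pair is a set $\{i,i'\}$. Put $B=\{1,\dots,k\}$, $B'=\{1',\dots,k'\}$ and $d=k/n$.
\begin{itemize}
\item $n=2k+1$, $k$ odd. Take $B$ and $B'$, each with mass $(1-d)/2$. Then take the unions of $\{\infty\}$ and $(k-1)/2$ pairs, with total mass $c=d$.
\item $n=2k+1$, $k$ even. Take $\{\infty,1,\dots,k-1\}$ and $\{\infty,1',\dots,(k-1)'\}$, each with mass $d/2$. Then take the unions of $k/2$ pairs, with total mass $c=1-d$.
\item $n=2k+2$, $k$ odd. Take $B$ and $B'$, each with mass $1/n$. Take the unions of $\{\infty',1,2'\}$ or $\{\infty',1',2\}$ with $(k-3)/2$ of the last $k-2$ pairs, with equal masses of total $d$. Then take the unions of $\{\infty\}$ and $(k-1)/2$ pairs, with total mass $c=d$.
\end{itemize}
In each case the sets of the last kind contain a fixed number $j$ of arbitrary pairs. So they can supply the pairs with any masses in $[0,c]$ whose sum is $jc$. The masses needed to bring every index up to $d$ are of this form. All the sets are orthogonal to $\eps_1+\eps_2-2\eps_3-\eps_{1'}-\eps_{2'}+2\eps_{3'}$.
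\end{proof}

We shall use the following consequence of the dominance order. Suppose that an irreducible $\SL_n$-module has the weight $\omega_k$ and is not $\wedge^kE$. Then it has the weight $(2,1^{k-2},0,\dots,0)$, with $k\ge2$, or the weight $(1^{k+1},0,\dots,0,-1)$, with $k\le n-2$.

\begin{proposition}\label{prop:fam}
Let $G$ be simple, and let $W$ be irreducible, possibly trivial, and not prehomogeneous. Then $W$ has a balanced family $\F$ with the following properties.
\begin{enumerate}
\item For every product $X\otimes Y\to W$ as in Lemma \ref{lem:gamma}, there is a $\nu\in\F$ with $\Gamma(\nu)\not\subset\Z\F$.
\item $\Z\F$ does not contain all roots. Moreover, $\F$ is degenerate unless $G$ is $\SL_2$ or $\SL_4$ and $-1\in G$ acts nontrivially on $W$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $W_0\ne0$, take $\F=\{0\}$ and use Lemma \ref{lem:gamma}(2). So let $W_0=0$.

If $W$ is self-dual, take $\F=\{\pm\mu_W\}$. No root lies in $\Z\mu_W$, since $W_0=0$ and $W$ is not a standard symplectic module. If $\Gamma(\mu_W)\subset\Z\mu_W$, then $\mu_X$ and $\mu_Y$ are positive multiples of $\mu_W$. The chain of Lemma \ref{lem:gamma}(1) then has at least one step, which is a root in $\Z\mu_W$. This is a contradiction.

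Otherwise $G$ has type $\mathsf E_6$, $\mathsf D_n$ with $n\ge5$ odd, or $\mathsf A_{n-1}$ with $n\ge3$, and $W$ has a minuscule weight $\nu$. Suppose first that the stabilizer of $\nu$ in the Weyl group is irreducible on $\nu^\perp$. Then $\nu$ and $\Gamma(\nu)$ span $P\otimes\Q$ by Lemma \ref{lem:gamma}(3). So any degenerate balanced family containing a conjugate of $\nu$ will do. Up to duality we use the following.
\begin{itemize}
\item $\mathsf E_6$: three conjugates of $\nu$ with sum zero.
\item $\mathsf D_n$, $\nu=\eps_1$: the weights $\pm\eps_1$.
\item $\mathsf D_n$, $n\ge7$, $\nu=\frac12(1,\dots,1)$: split the coordinates into blocks of sizes $1$, $3$, $n-4$. Take $\nu$ and the three weights obtained by changing the signs in two blocks.
\item $\mathsf D_5$, $\nu=\frac12(1,\dots,1)$: take $\frac12(3,\pm\rho)$ and $\frac12(-1,\pm\rho)$, where $\rho=(1,1,1,-1)$. These occur because $W\ne\Delta$.
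\item $\SL_n$, $\nu=\eps_n$, $n$ odd: $[n]$ and $[12\bar n],[34\bar n],\dots$.
\item $\SL_n$, $\nu=\eps_n$, $n$ even: $[n]$, $\eps_{n-1}\pm[1\bar2]$ and $[12\bar n],\dots,[n-3,n-2,\bar n]$.
\end{itemize}
The last two families are orthogonal to $[1\bar2]$ and, for $n\ge6$, to $[3\bar4]$, respectively. For $n=4$ the last family is trivial on $\operatorname{diag}(-1,-1,1,1)$. If its lattice contained $\Gamma(\eps_4)$, then by symmetry all $\chi\in\Gamma(\eps_4)$ would satisfy $\chi_1\equiv\chi_2\equiv\chi_3\bmod2$, contrary to Lemma \ref{lem:gamma}(3).

There remains $\SL_n$ with $\nu=\omega_k$, where we may assume that $2\le k\le n/2$. Use Lemma \ref{lem:sets}, unless $k=2$ and $n$ is odd. In that case take $[12],[34],\dots,[n-2,n-1]$, together with either $2\eps_n$ or the two weights $[n13\bar4]$, $[n2\bar34]$. In all cases there is a nonzero $\lambda=(\lambda_i)$ with $\sum\lambda_i=0$ which is orthogonal to $\F$. By Lemma \ref{lem:gamma}(3), the span of $\eps_I$ and $\Gamma(\eps_I)$ contains all roots supported in $I$, or all roots supported in its complement. Which of these holds does not depend on $I$. If (1) fails, then $\lambda$ vanishes on all sets $I$ with $\eps_I\in\F$, or on all their complements. Either collection misses at most one index, so $\lambda=0$, a contradiction.
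\end{proof}

\begin{theorem}\label{thm:ss}
Let $X$ be a shear of type $(Y,W,Z)$. Write $W=\bigotimes W_i$ according to the simple factors of $G$. Then some $W_i$ is prehomogeneous.
\end{theorem}
\begin{proof}
Suppose not, and let $\F_i$ be the family of Proposition \ref{prop:fam} for $W_i$. Then $\F=\prod\F_i$ is balanced.

Assume that some simple factor, say the first, acts nontrivially on both $X$ and $Y$. Write $X=X_1\otimes X'$, and similarly for $Y$ and $W$. Fix $\nu'\in\prod_{i>1}\F_i$. The product is surjective, so suitable weight vectors of $X'$ and $Y'$ and a linear form on $W'_{\nu'}$ induce a nonzero product $X_1\otimes Y_1\to W_1$. Proposition \ref{prop:fam} now gives $\nu_1\in\F_1$ with $\Gamma(\nu_1+\nu')\not\subset\Z\F$. This contradicts Lemma \ref{lem:fam}.

Otherwise $W=X\otimes Y$, with different simple factors acting on $X$ and on $Y$. Every nontrivial $W_i$ has a balanced family not containing $0$: if $W_i$ has a zero weight, use two opposite short roots. Taking products and then minimal balanced subfamilies, we get families $\{\xi_i\}$ of $X$ and $\{\eta_j\}$ of $Y$, each with at least two members. Let $x_i$ and $y_j$ be corresponding weight vectors. Write $\sum a_i\xi_i=\sum b_j\eta_j=0$ with positive coefficients, where $\sum a_i=\sum b_j=1$ and $a_1,b_1\le\frac12$. There is a nonnegative matrix $(c_{ij})$ with row sums $a_i$, column sums $b_j$ and $c_{11}=0$. Its support is balanced, so $w=\sum c_{ij}x_i\otimes y_j\notin\NN$. Put $y=\sum_jc_{1j}y_j$. Choose one-parameter subgroups $\lambda$, $\lambda'$ in the two sets of factors which are positive on the $\xi_i$, $i>1$, and on the $\eta_j$, $j>1$, respectively. For large $r$, the subgroup $r\lambda+\lambda'$ shows that $(y,w-x_1\otimes y,0)\in\NN$. Applying $\exp x_1$ gives a contradiction.
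\end{proof}

\begin{corollary}\label{cor:ss}
Suppose that no summand of $V$ has a prehomogeneous tensor factor. This holds for all $V$ if $G$ has no normal subgroup $\SL_n$, $\Sp_{2n}$ or $\Spin_{10}$. Then $H_0$ is reductive. If $V$ is also generic, then $H_0=N$.
\end{corollary}
\begin{proof}
The prehomogeneous modules are faithful for the groups listed. Reductivity follows from Theorem \ref{thm:ss} and Lemma \ref{lem:u}. If $V$ is generic, then $G_0=G$ by \cite[Theorem 3.1]{Inv}, and $H$ normalizes $G$ by \cite[Proposition 3.1]{Fib}. Since $N$ is reductive, $H=N$.
\end{proof}

\section{The symplectic and spin cases}
From now on $G$ is simple and $X$ is a shear of type $(Y,W,Z)$, so that $W$ is prehomogeneous. Since $\mu_W$ is fundamental, it differs from $\mu_X+\mu_Y$. Lemmas \ref{lem:gamma}(1) and \ref{lem:fam} therefore give the following.

\begin{remark}\label{rem:span}
The set $\Gamma(\mu_W)$ contains $\mu_Y$ and $\mu_Y-\alpha$ for some simple root $\alpha$. If $W$ is a standard or half-spin module, then the stabilizer of $\mu_W$ is irreducible on $\mu_W^\perp$, so $\mu_W$ and $\Gamma(\mu_W)$ span $P\otimes\Q$. In this case no degenerate balanced family of $W\oplus Z$ has a member from $W$.
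\end{remark}

\begin{lemma}\label{lem:spin}
For $(n,q)=(5,2)$ or $(6,3)$, the group $\Spin_n$ has no shear of type $(\C^n,\Delta,q\C^n)$.
\end{lemma}
\begin{proof}
Let $f=\langle(z_1\wedge\dots\wedge z_q)w,w\rangle$. Then $D_xf$ is multilinear in $w,y,z_1,\dots,z_q$. Invariants are even in $w$, so $D_xf$ lies in the ideal of the inner products of distinct vectors among $y,z_1,\dots,z_q$. Take these vectors orthonormal. Then $f$ is a nondegenerate quadratic form in $w$, so $xy=0$. Hence $X=0$.
\end{proof}

\begin{proposition}\label{prop:sp}
If $G$ is $\SL_2$, $\Sp_{2n}$ or $\Spin_{10}$, then either $(Y,W,Z)$ is as in Table 1, or $G=\Spin_{10}$ and $V=\Delta\oplus\Delta^*$.
\end{proposition}
\begin{proof}
\emph{The group $\SL_2$.} By Lemma \ref{lem:fam}(2), $\Gamma(\mu_W)$ contains no negative weight. It contains $\mu_W-\mu_X$, so $X\simeq E$, $Y=\lieg$ and $xy=y(x)$. Suppose that $Z$ contains the binary forms of degree $r$, and let $f=z(w,\dots,w)$. Then $D_xf$ has degree $(1,1,r-1)$ in $(y,z,w)$. The only nonconstant invariants of at most this multidegree have degrees $(1,0,2)$ and $(1,1,r-2)$. Moreover, $E$ does not occur in degree $(0,1,r-3)$. So $D_xf$ is an invariant times $\det(x,w)$. Putting $x=w$ gives $z(yw,w,\dots,w)\equiv0$, which is false. Thus $Z=0$.

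\emph{The group $\Sp_{2n}$, $n\ge2$.} Let $M$ be a summand of $Y\oplus Z$. Unless $\mu_M=\omega_{2j}$ for some $j$, it has a weight $-\eps_1$ or $-2\eps_1$. This forms a degenerate balanced family with the weight $\eps_1$ of $W$. By Remark \ref{rem:span} we then have $M=Y$. By Lemma \ref{lem:fam}, every $\chi\in\Gamma(\eps_1)$ with $\chi_1>0$ lies in $\Z\eps_1$. Hence $\mu_Y=r\eps_1$ with $r\ge2$, and $\chi=\mu_Y-\alpha$ gives a contradiction.

If $\mu_M=\omega_{2j}$ with $j\ge2$, use $\eps_1$ and the weights $-\eps_1\pm[234]$ of $M$. Again $M=Y$, and a conjugate $\chi=(1,1,-1,\dots)$ of $\mu_Y$ contradicts Lemma \ref{lem:fam}. So $Y\oplus Z$ is a multiple of $\wedge^2_0\C^{2n}$. If $n\ge3$ and $Z\ne0$, use $\eps_1$, the weight $[\bar12]$ of $Y$, the weight $[\bar1\bar2]$ of $Z$, and $\chi=[13]$. If $n=2$, use Lemma \ref{lem:spin}.

\emph{The group $\Spin_{10}$.} We may assume that $\nu:=\mu_W=\frac12(1,1,1,1,1)$. Every summand has weights $(-c,\pm\rho)$, where $(c,\rho)$ is one of
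\[
(1,0),\qquad(1,(1,0,0,0)),\qquad(\tfrac12,\tfrac12(1,1,1,\pm1)).
\]
With the weights $\nu$ and $\eps_1-\nu$ of $W$, they form a balanced family spanning at most three dimensions. Hence $Z=0$. Now take this family for $Y$. If $\chi\in\Gamma(\nu)$ and $c+\chi_1>1$, then $(*)$ holds for $\chi$ and for all permutations of its last four coordinates. So $\chi_2=\dots=\chi_5$.

If $Y\not\simeq W^*$, this applies to $\mu_Y$, so that $\mu_Y=(a,b,b,b,b)$. It cannot apply to $\mu_Y-\alpha$, so $\alpha=[1\bar2]$, $a>b$ and $a+c\le2$. Thus $Y=\C^{10}$ or $\mu_Y=\nu+\eps_1$. In the second case $-\nu$ is a weight of $Y$, and the family $\{\nu,-\nu\}$ with $\chi=\mu_Y$ contradicts Lemma \ref{lem:fam}.
\end{proof}

\section{The special linear case}
Let $G=\SL_n$, $n\ge3$. Up to duality, $W=E$, or $W=A$ with $n\ge5$ odd. For $n\ge4$ we call a summand \emph{skew} if it is $A^*$, or if it is $A$ and $n$ is even.

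\begin{lemma}\label{lem:small}
Let $W=E$. Then each summand of $Z$ is $E$, $\lieg$, $C$ or skew, and $Y$ is $E^*$, $A$, $A^*$, $S$, $\lieg$ or $C$. (Here $C$ occurs only for $n=6$.)
\end{lemma}
\begin{proof}
Put $E'=\langle e_1,\dots,e_{n-1}\rangle$ and $G'=\SL(E')$. Let $M$ be a summand of $Y\oplus Z$, given by a partition $\pi$ with $\pi_n=0$. Grade it by the degree in $e_n$, so that $M=M^{(0)}\oplus\dots\oplus M^{(\pi_1)}$.

The $G'$-module $M^{(0)}$ is irreducible. It is prehomogeneous only if $\mu_M=\omega_j+a\omega_{n-1}$, where $j\in\{1,n-2\}$, or $n$ is even and $j\in\{2,n-3\}$. If in addition $a\ge1$ and $M\ne\lieg$, then $|\pi|>n$, and $M^{(1)}$ contains the $G'$-module with highest weight $\omega_j+\omega_{n-2}$, which is not prehomogeneous.

Assume that $M$ is not $E$, $\lieg$, skew, or $\wedge^{n-3}E$ with $n$ even. We have found $s\in\{0,1\}$, chosen minimal, such that $ns<|\pi|$ and $M^{(s)}$ has a component to which Proposition \ref{prop:fam} applies. Let $\F'$ be the resulting family for $G'$. Viewed as weights of $G$, its members have a positive combination equal to a negative multiple of $\eps_n$. So together with the weight $\eps_n$ of $W$ they form a balanced family $\F$. By Proposition \ref{prop:fam}(2), $\Z\F$ does not contain all roots of $G'$. On the other hand, the lattice generated by $\eps_n$ and $\Gamma(\eps_n)$ contains a root and is stable under permutations of $1,\dots,n-1$. So it contains all roots of $G'$. By Lemma \ref{lem:fam}, $M=Y$.

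The $G'$-module $Y':=Y^{(\pi_1)}$ is irreducible with highest weight $(\pi_2,\dots,\pi_n)$. It is not contained in the $G'$-module $\{y\mid Xy\subset E'\}$, by Remark \ref{rem:span}. So it meets that module trivially, and all its weights lie in $\Gamma(\eps_n)$. If $s\le\pi_1-2$, they satisfy $(*)$. If $Y'$ is also nontrivial, their differences generate the root lattice of $G'$, a contradiction. If $Y=S^rE$ with $r\ge3$, argue in the same way with the conjugates $(r-1)\eps_n+\eps_i$ of $\mu_Y-\alpha$.

Apart from $S$, $A$ and $E^*$, this leaves $Y=\wedge^kE$ with $3\le k\le n-3$, and $\mu_Y=\omega_j+\omega_{n-1}$ with $j\ge2$ and $s=1$. In these cases $Y'$ has larger Dynkin index than $E'$. By Proposition \ref{prop:fam}(2), $\F'$ is killed by a nontrivial one-parameter subgroup $\lambda$ of $T\cap G'$. Let $v\in Y$ be a sum of weight vectors for $\F'$. Let $x\in X$ and $y\in Y$ have $\lambda$-weights $-i$ and $i\ne0$, and suppose that $xv=0$. Write $xy=ce_n+u$ with $u\in E'$. Since $ns<|\pi|$, we have $v-u\in\NN$. Lemma \ref{lem:key} gives $v+ce_n\in\NN$, so $c=0$.

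Thus the pairing $e_n^*(xy)$ between these two weight spaces factors through $x\mapsto xv$. It follows that the multiplicity of $i$ in $Y'$ is at most the multiplicity of $-i$ in $E'$. Multiplying by $i^2$ and summing contradicts the inequality of indices.

Finally let $M=\wedge^{n-3}E$ with $n\ge8$ even. The weight $[1]$ of $W$ and the weights $[\bar2\bar3\bar4]$, $[\bar1\bar5\bar6]$, $[\bar1\bar7\bar8],\dots$ of $M$ form a balanced family orthogonal to $[5\bar6]$. So $M=Y$, and $\chi=[\bar2\bar5\bar7]$ contradicts Lemma \ref{lem:fam}.
\end{proof}

\begin{proposition}\label{prop:E}
If $W=E$, then one of the following holds.
\begin{enumerate}
\item $Y$ is $E^*$ or $A$, and $Z$ is a single skew summand or $pE$, $p\ge0$.
\item $Y=A^*$, $n\ge5$, and either $Z=0$, or $n$ is even and $Z$ is a single skew summand.
\item $Y=S$ and $Z=pE$, $0\le p\le n-2$.
\item $(Y,Z)$ is $(\lieg,0)$, $(C,0)$, $(C,E)$, or $(A,2A)$ with $n=4$.
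\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: $Z$ does not contain $\lieg$.} Suppose that $Z=\lieg$, and consider the invariant $f=\det(w,zw,\dots,z^{n-1}w)$. Let $z_0$ be the upper triangular nilpotent Jordan block, so that $f(z_0,w)=\pm w_n^n$. If $y$ has positive weight for a strictly dominant one-parameter subgroup, then $(y,0,z_0)\in\NN$, so $(xy)_n=0$. Hence $\Gamma(\eps_n)$ is nonpositive on the dominant chamber. It contains $\eps_n+\mu_{X^*}$, and pairing with $\omega_1$ forces $X\simeq E$. So $Y=\lieg$ and $xy=y(x)$.

Now $D_xf$ has degree $n-1$ in $w$, while invariants have degree in $w$ divisible by $n$. Thus $D_xf$ lies in the ideal of the $\tr z^k$ and $\tr yz^k$. These vanish when $z=z_0$ and $y$ is diagonal, but $D_xf=\pm nw_n^{n-1}y_{nn}x_n$ does not.

\emph{Step 2: if $Y=\lieg$, then $Z$ does not contain $E$.} Otherwise consider $f=\det(w,z,yz,\dots,y^{n-2}z)$. Then $D_xf$ has degree $n-1$ in $(w,z)$, so it vanishes for $y$ nilpotent. For $y$ regular nilpotent, the hyperplanes $\langle z,\dots,y^{n-2}z\rangle$, with $z$ cyclic, have zero intersection. Hence $Xy=0$ for all such $y$, a contradiction.

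\emph{Step 3: if $Y=S$, then $Z$ does not contain $(n-1)E$.} Otherwise $\I$ contains $\det(xy,z_1,\dots,z_{n-1})$. But $\det y$ is the only generator for $S\oplus(n-1)E$ of degree at most $n$.

This settles $n=3$, so let $n\ge4$.

\emph{Step 4.} In each line below, the weights listed form a balanced family with the weight $\nu=[1]$ of $W$. The family is orthogonal to the root in the last column. Semicolons separate the summands.
\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
summands&weights&root\\ \hline
$E$, $S$ or $\lieg$; skew&$[2]$, $[22]$ or $[2\bar1]$; \ $[\bar1\bar2]$ or $\{[34],[56],\dots\}$&$[3\bar4]$\\
$A^*$; $A^*$ ($n$ odd)&$[\bar1\bar2]$; \ $\{[\bar1\bar3],[\bar4\bar5],[\bar6\bar7],\dots\}$&$[4\bar5]$\\
three skew ($n\ge6$ even)&$[34]$ or $[\bar1\bar2]$; \ $[24]$ or $[\bar1\bar3]$; \ $[23]$ or $[\bar1\bar4]$&$[5\bar6]$\\
$C$; $E^*$ or $A^*$&$\{[234],[256]\}$; \ $[\bar2]$ or $[\bar1\bar2]$&$[3\bar4]$\\
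$C$; $A$, $S$ or $\lieg$&$[456]$; \ $[23]$, $[23]$ or $\{[2\bar1],[3\bar2]\}$&$[4\bar5]$\\
$C$; $E$; $E$&$[456]$; \ $[2]$; \ $[3]$&$[4\bar5]$\\ \hline
\end{tabular}
\end{center}
In the third line the listed weights and $2\nu$ add up to $c[1234]$ for some $c$. If $c\ne0$, we complete the family by $[56],[78],\dots$ or their negatives, according to the sign of $c$, taken from a summand other than $Y$. In the second and third lines we list $Y$ first if it occurs.

By Remark \ref{rem:span}, none of these collections of summands lies in $Z$. Suppose that $Y$ is one of the summands. For $Y=E^*,A,A^*,S,\lieg,C$ put, respectively,
\[
\chi=[\bar3],\quad[15],\quad[\bar3\bar5],\quad[14],\quad[1\bar4],\quad[135].
\]
Then $\chi\in\Gamma(\nu)$ by Remark \ref{rem:span}. Except in the first line with $Y\simeq A$, the weight $\chi$ satisfies $(*)$ and is not orthogonal to the given root. With this one exception, therefore, none of the collections lies in $Y\oplus Z$.

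\emph{Step 5.} We apply Lemma \ref{lem:fam}(2) with $\nu=[1]$. If $Y=C$ and $Z\supset C$, take $\chi=[135]$, $[346]$, $[256]$ from $Y$ and $[234]$, $[456]$ from $Z$. The relation is
\[
3[1]+[135]+[346]+2[256]+2[234]+[456]=0.
\]
If $Y=E^*$, $n$ is even and $Z$ has two skew summands, take $\chi=[\bar2]$ from $Y$. From these summands take $[24]$ or $[\bar1\bar3]$, and $[23]$ or $[\bar1\bar4]$, and complete the family as in Step 4. Both cases give a contradiction.

So $Z$ is a multiple of $E$ or a sum of skew summands. Steps 2--5 leave only the cases listed and $(A,qA)$ with $n=4$. Lemma \ref{lem:spin} gives $q\le2$.
\end{proof}

\begin{proposition}\label{prop:A}
If $n\ge5$ is odd and $W=A$, then $(Y,Z)$ is $(E,A)$, $(E^*,0)$, $(E^*,E^*)$ or $(E,pE^*)$, $p\ge0$.
\end{proposition}
\begin{proof}
Let $\nu=[12]$. There are two possibilities.
\begin{enumerate}
\item[(i)] Some $\chi\in\Gamma(\nu)$ has $\chi_1>\chi_2$.
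\item[(ii)] $Y=\wedge^rE^*$ and $X=\wedge^{n-2-r}E^*$ with $1\le r\le n-3$, and the product is exterior multiplication into $\wedge^{n-2}E^*\simeq A$.
\end{enumerate}
Indeed, if (i) fails, then by Lemma \ref{lem:gamma}(1) the first simple root does not occur in $\mu_X+\mu_Y-\nu$. Write $X$ and $Y$ as Schur modules of $E^*$ with fewer than $n$ rows. Their degrees then add up to $n-2$, and the Littlewood--Richardson rule gives (ii). In case (ii), $\Gamma([34])$ is not orthogonal to $[1\bar2]$.

Let $M$ be a summand of $Y\oplus Z$. Define $0\le r<n$ by requiring that $-[1\cdots r]$ be a weight of $M$. Choose weights of $M$ as follows.
\begin{center}\small
\begin{tabular}{|c|l|l|}\hline
a&$r\ge2$ even&$-[1\cdots r]$\\
b&$3\le r\le n-4$ odd&$-[123]-\eps_Q$, $-[456]-\eps_Q$, where $Q=\{7,\dots,r+3\}$\\
c&$r=1$, $M\ne E^*$&$[n\bar3\bar4]$\\
d&$r=n-2$, $M\ne A$&$2\eps_n$, or else $[3n]$ and $[124\bar3]$\\
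e&$r=n-1$, $M\ne E$&$[n3\bar4]$, $[n\bar34]$\\
f&$r=0$&$[n\bar3]$, $[3\bar4]$\\ \hline
\end{tabular}
\end{center}
For two summands $A,A$ choose $[3n]$ and $[4n]$, and for $A,E^*$ choose $[3n]$ and $[\bar3]$. In every case we get a balanced family $\F$ by adjoining some of the weights $[12],[34],\dots,[n-2,n-1]$ of $W$. It is orthogonal to $[1\bar2]$. It contains $[12]$, and it contains $[34]$ unless $\F=\{\pm\nu\}$. In both (i) and (ii), Lemma \ref{lem:fam} shows that $\F$ must have a member from $Y$. Hence $Z=A$ or $Z=pE^*$. Now let $M=Y$, and suppose that $Y\ne E,E^*$.

Assume (i) and $r\ne2$. If $r=n-1$, use line e. Represent all weights of $Y$ with the same coordinate sum. We may permute $\chi_3,\dots,\chi_n$ freely, and since $\chi\notin\Z\F$, condition $(*)$ must always fail. That is, $\chi=\kappa+\eps_1-\eps_j$ for some $j\ge3$ and some member $\kappa$ from $Y$. In lines e and f this is impossible once $\chi_n\le\chi_3\le\chi_4$. In lines a--d the member $\kappa$ is determined by $\kappa_1=\chi_1-1$, so we get $\max_{i\ge3}\chi_i\le\min_{i\ge3}\kappa_i$. Then $\kappa$ or $\kappa-\eps_j$ is constant on $\{3,\dots,n\}$. This happens only in line a with $r=2$ or $r=n-1$, a contradiction.

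Assume (i) and $r=2$, so that $\F=\{\pm\nu\}$. Every element of $\Gamma(\nu)$ lies in $\Z\nu$ or is a weight of $A^*$. Applied to $\mu_Y$ and $\mu_Y-\alpha$, this gives $Y=A^*$. We may then take $\chi=[\bar2\bar3]$. The family $[12],[34],\chi,[\bar1\bar4]$ contradicts Lemma \ref{lem:fam}(2).

Assume (ii). If $r$ is odd, then the family of line b is orthogonal to $[5\bar6]$, and $\chi=-[45n]-\eps_Q$ contradicts Lemma \ref{lem:fam}(1). If $r$ is even, put
\[
\eta=e_1^*\wedge e_2^*+\dots+e_{n-2}^*\wedge e_{n-1}^*,\qquad y=\eta^{r/2},\qquad x=e_n^*\wedge\eta^{(n-3-r)/2}.
\]
Then $y\in\NN$, but the invariant $\langle y,w^{r/2}\rangle$ is nonzero at $w=xy$, a contradiction.

So $Y$ is $E$ or $E^*$. Let $Y=E^*$. If $Z=A$, the family chosen above for $A,E^*$ contradicts Lemma \ref{lem:fam}(2) with $\chi=[\bar3]$. If $Z\supset2E^*$, then $D_x$ sends $w(z_1,z_2)$ to a nonzero function on $3E^*$, which has no nonconstant invariants. This is again a contradiction.
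\end{proof}

\section{The simple case}

\begin{theorem}\label{thm:main}
Let $G\subset\GL(V)$ be connected and simple with $V^G=(0)$. Then $H_0$ is not reductive if and only if, up to an automorphism of $G$, the module $V$ occurs in Table 1.
\end{theorem}
\begin{proof}
Each module in the table has the shear given by Proposition \ref{prop:ex}. The reverse type is excluded by Theorem \ref{thm:ss} and Propositions \ref{prop:E} and \ref{prop:A}, applied to $V$ and its dual. So $H_0$ is not reductive, by Lemma \ref{lem:u}.

Conversely, if $\lieu\ne0$, then there is a shear. By Theorem \ref{thm:ss} and Propositions \ref{prop:sp}, \ref{prop:E} and \ref{prop:A}, up to duality $V$ is in the table or is one of
\[
\Delta\oplus\Delta^*,\quad E\oplus E^*,\quad E\oplus E^*\oplus A\ (n\text{ even}),\quad E\oplus A,\ E^*\oplus A\ (n\text{ odd}).
\]
For these five modules all shears run between the first two summands. Moreover, $H_0$ has a subgroup acting irreducibly on the sum of these two. In the first case it is $N$. In the next two it is the orthogonal group of $E\oplus E^*$, because the contraction is the only generator involving these summands. In the fourth it is $\SL_{n+1}$, because $V=\wedge^2\C^{n+1}$ and the Pfaffian generates $R^G$. In the fifth it is $\GL(V)$, because $R^G=\C$. By Engel's theorem, $\lieu=0$ in all five cases.
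\end{proof}

\begin{corollary}\label{cor:generic}
Let $G$ be simple and let $V$ be generic with $V^G=(0)$. Then $H_0=N$, unless $G=\SL_n$ and $V$ or $V^*$ is one of
\begin{enumerate}
\item $pE\oplus E^*$, where $n\ge3$ and $p>n$;
\item $pE\oplus A$, where $n\ge4$ and $p>n$;
\item $E\oplus A\oplus pE^*$, where $n\ge5$ is odd and $p\ge n$.
\end{enumerate}
For these three modules $H_0=N\ltimes\exp\lieu$, where $\lieu$ is abelian and isomorphic to $pA$, $pE^*$ and $E$, respectively, acting as in the proof of Proposition \ref{prop:ex}.
\end{corollary}
\begin{proof}
We have $H=N$ as in Corollary \ref{cor:ss}. The list comes from Theorem \ref{thm:main} and Proposition \ref{prop:ex}. Since $N^0$ preserves the isotypic components, $\lieu$ is the sum of all the shears. By Propositions \ref{prop:E} and \ref{prop:A}, they all have the type shown in Table 1. In each case $\Hom(Y,W)$ has two nonisomorphic irreducible components, one of which is a shear. They cannot both be shears. Indeed, for a highest weight vector $y$, the listed generators give $w$ and $z$ with $(y,0,z)\in\NN$ and $(y,w,z)\notin\NN$.
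\end{proof}

The following completes the list of groups in \cite[Corollary 3.17]{Fib}.

\begin{corollary}
Let $G$ be connected and simple, and consider its faithful modules $V$ with $V^G=(0)$.
\begin{enumerate}
\item $H_0$ is reductive for all $V$ if and only if $G$ is not $\SL_n$, $\Sp_{2n}$ or $\Spin_{10}$.
\item $H_0$ is reductive for all generic $V$ if and only if $G$ is not $\SL_n$ with $n\ge3$.
\end{enumerate}
\end{corollary}

\end{document}
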